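\documentstyle[preprint,aps,amssymb]{revtex}
\tightenlines
\begin{document}

\title{Coherence of an atom laser beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the two-pulse correlation function of an atom laser fed by a
released Bose-Einstein condensate, including quantum fluctuations. For
Bogoliubov fluctuations about the time-dependent Thomas-Fermi wavefunction
we obtain a closed formula. We prove that it becomes exact at large
$\mu/\hbar\bar\omega$, for any harmonic trap and uniformly in the expansion
time. After release, the number of incoherent atoms falls from
$0.118(\mu/\hbar\bar\omega)^3$ to a nonzero limit proportional to
$(\mu/\hbar\bar\omega)^{9/4}$. The coefficient is found exactly and takes
its largest value, $0.0448$, for a spherical trap.
\end{abstract}

An atom laser is useful to the extent that separate parts of its output can
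interfere. Beams have been extracted from condensates with rf and Raman
output couplers \cite{lasers}, and coherence was measured at NIST by
overlapping two outcoupled wavepackets \cite{nist}. Trippenbach {\it et al.}
\cite{source} explained that measurement with the Gross-Pitaevskii equation
and a time-dependent Thomas-Fermi (TDTF) model \cite{CD}. They found that the
phase which builds up after release greatly shortens the coherence length.
Mean-field descriptions of the expansion have since been refined
\cite{Marinica}, but they place every atom in one wavefunction, whose phase
is known and can be compensated \cite{match}. The loss of coherence that
cannot be compensated comes from atoms outside the condensate.

The number of such atoms is known in the trap \cite{RMP}, but their fate after
release has been debated. Momentum tails have been observed after expansion
\cite{Chang}, an adiabatic theory predicts that the tails vanish \cite{Qu},
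and simulations show that part of the depletion survives \cite{Ross}. Two
analytic results are closest to ours. Uhlmann, Xu, and Sch\"utzhold \cite{UXS}
found that hydrodynamic phase and density fluctuations freeze with spectra
$k^{-4/3}$ and $k^{4/3}$, as they do when the interaction is swept to zero.
These spectra are not integrable and give no atom number. Polkovnikov and
Gritsev \cite{PG} solved a linear interaction ramp with Airy functions and
found a wavenumber scale proportional to the fourth root of the ramp rate.
Their gas is uniform, whereas a released cloud is finite and anisotropic,
phonons travel through it, and atoms can leave it. Here we add quantum
fluctuations to the correlation function of Ref.~\cite{source} at all
expansion times, and determine how many incoherent atoms remain.

The trap is switched off at $t=0$. A weak standing-wave pulse at time $t$
creates a fast copy of the atomic field $\hat\Psi$. A second pulse creates
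another copy when the first has moved a distance ${\bf d}$. We let the two
momentum transfers differ by $\hbar\,\delta{\bf k}$, and take the delay short
enough that the envelopes do not evolve during it. The number of outcoupled
atoms is then proportional to the contrast
\begin{equation}
C=\frac12+\frac12{\rm Re}\,(e^{i\varphi}g),\qquad
g=\frac1N\int d^3r\,e^{i\delta{\bf k}\cdot{\bf r}}
\langle\hat\Psi^\dagger({\bf r}-{\bf d}/2)\hat\Psi({\bf r}+{\bf d}/2)\rangle ,
\end{equation}
where $N$ is the atom number and $\varphi$ contains the recoil and laser
phases. For $\delta{\bf k}=0$ and a classical field,
${\rm Re}\,(e^{i\varphi}g)$ is the correlation function of Ref.~\cite{source}.

Let $\mu$ be the chemical potential, $m$ the atomic mass, and $\bar\omega$ the
geometric mean of the trap frequencies $\omega_j$. We measure time in units of
$1/\bar\omega$ and put $\epsilon=\hbar\bar\omega/\mu$ and
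$\bar R=(2\mu/m\bar\omega^2)^{1/2}$. The semiaxes $\bar R\sigma_j$ of the
cloud obey \cite{CD}
\begin{equation}
\ddot\sigma_j=\frac1{\sigma_j\Lambda},\qquad
\Lambda=\sigma_1\sigma_2\sigma_3,\qquad
\sigma_j(0)=\frac{\bar\omega}{\omega_j},\qquad \dot\sigma_j(0)=0 .
\end{equation}
Each $\sigma_j$ is convex, and $\frac12\sum_j\dot\sigma_j^2+1/\Lambda=1$. Hence
$\sigma_j$ grows linearly, $\ddot\sigma_j=O(t^{-4})$, and
\begin{equation}
\sigma_j=c_jt+O(1),\qquad \dot\sigma_j=c_j+O(t^{-3}),\qquad
c_j>0,\qquad \sum_jc_j^2=2 .
\label{late}
\end{equation}
In the comoving coordinates $y_j=r_j/\bar R\sigma_j$, the TDTF density is
proportional to $\rho({\bf y})=\max(1-y^2,0)$, and the phase is
$\theta=\epsilon^{-1}(\sum_j\sigma_j\dot\sigma_jy_j^2-\int dt/\Lambda)$.

We write the fluctuating part of $\hat\Psi$ as
$(\bar R^3\Lambda)^{-1/2}e^{i\theta}\hat w({\bf y},t)$. The Bogoliubov
equation on the TDTF background then reads, in all of space,
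\begin{eqnarray}
&&i\partial_t\hat w=(A+B)\hat w+B\hat w^\dagger ,\nonumber\\
&&A=-\frac\epsilon4\sum_j\frac{\partial_j^2}{\sigma_j^2}+b\max(y^2-1,0),
\qquad B=b\rho,\qquad b=\frac1{\epsilon\Lambda}.
\label{bog}
\end{eqnarray}
The potential in $A$ is inertial: atoms outside the cloud move freely in the
laboratory. At $t=0$ these are also the equations of the trapped gas, which we
take to be in its ground state. With $l_j=d_j/\bar R\sigma_j$ and
$Q_j=\bar R\sigma_j\delta k_j+2\dot\sigma_jd_j/\epsilon\bar R$, the
correlation function becomes $Ng=(N-N')g_0+g'$, where
\begin{eqnarray}
g_0&=&\frac{15}{8\pi}\int d^3y\,e^{i{\bf Q}\cdot{\bf y}}
\sqrt{\rho({\bf y}-{\bf l}/2)\rho({\bf y}+{\bf l}/2)} ,\nonumber\\
g'&=&\int d^3y\,e^{i{\bf Q}\cdot{\bf y}}
\langle\hat w^\dagger({\bf y}-{\bf l}/2)\hat w({\bf y}+{\bf l}/2)\rangle .
\end{eqnarray}
Here $g_0$ is the mean-field result. The number $N'$ of noncondensed atoms is
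the value of $g'$ at ${\bf Q}={\bf l}=0$.

Our main result is that, for the model (\ref{bog}) with fixed frequency ratios
and $\epsilon\to0$,
\begin{equation}
g'=\int\frac{d^3y\,d^3k}{(2\pi)^3}\,
e^{i{\bf Q}\cdot{\bf y}+i{\bf k}\cdot{\bf l}}\,n({\bf y},{\bf k},t)+o(N') ,
\label{main}
\end{equation}
{\it uniformly in $t\ge0$, ${\bf Q}$, and ${\bf l}$.} The function $n$
vanishes outside the cloud. Inside it is
\begin{eqnarray}
&&n=\frac\pi4\left[x^{1/2}|F(X)|^2+x^{-1/2}|F'(X)|^2\right]-\frac12,\qquad
F(X)={\rm Ai}(-X)-i\,{\rm Bi}(-X),\nonumber\\
&&x=\left(\frac{a^2}{2b\rho H}\right)^{2/3},\quad
X=x\left(1+\frac{2b\rho}a\right),\quad
a=\frac\epsilon4\sum_j\frac{k_j^2}{\sigma_j^2},\quad
H=\frac{\dot\Lambda}{3\Lambda}.
\label{airy}
\end{eqnarray}
At $H=0$ this is read as its limit, the equilibrium occupation
$n_B=(z+z^{-1}-2)/4$ with $z=(1+2b\rho/a)^{1/2}$.

We begin the derivation with a single mode. Setting
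$\hat w=(q+ip)/\sqrt2$ gives $\dot q=Ap$ and $\dot p=-Dq$, with $D=A+2B$.
Replace $A$ and $B$ by numbers $a\propto t^{-2}$ and $b\rho\propto t^{-3}$, as
in ballistic flight with $H=1/t$. Then $x$ is constant, $\dot X=-ax^{-1/2}$,
$p=-x^{-1/2}dq/dX$, and $d^2q/dX^2=-Xq$. This is the linear ramp of
Ref.~\cite{PG}, with $1/t$ in the role of time. In the vacuum of $\hat c$, the
solution $q=(\pi/2)^{1/2}x^{1/4}(F\hat c+F^*\hat c^\dagger)$ contains $n$
atoms. Its number of instantaneous quasiparticles,
$\frac12\langle zq^2+p^2/z-1\rangle$, is given by Eq.~(\ref{airy}) with $x$
replaced by $X$. We call this number $\nu(X)$. The identities
$|F|^2=\pi^{-3/2}\int_0^\infty u^{-1/2}e^{-Xu-u^3/12}du$ \cite{DLMF} and
$|F'|^2=X|F|^2+\frac12(|F|^2)''$ give
\begin{equation}
\nu(X)=\frac1{2\sqrt\pi}\int_0^\infty\frac{du}{\sqrt u}\,e^{-Xu}
\left[\sqrt X\left(e^{-u^3/12}-1\right)+\frac{u^2}{4\sqrt X}e^{-u^3/12}\right].
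\label{nu}
\end{equation}
Thus $\nu\simeq1/(64X^3)$ at large $X$, and
$\nu\lesssim\bar\nu(X)\equiv\min(X^{-1/2},X^{-3})$. Throughout, $\lesssim$
omits constants independent of $\epsilon$ and $t$.

Let $n_\delta$ be the occupation of the same mode if it is started in its
ground state at a time $t_0\le t$, when $X=X_0$. Composing two Bogoliubov
transformations shows that
$|\sqrt{n_\delta}-\sqrt n|\le\sqrt{\nu(X_0)}\,(1+2\sqrt n)$, and likewise with
$n$ and $n_\delta$ interchanged. We have $1+n_B\le z$ and
$z\bar\nu(X)\le\bar\nu(x)$. Taking first $t_0=t$ and then general $t_0$ gives
\begin{equation}
(\sqrt n-\sqrt{n_B})^2\lesssim\bar\nu(x),\qquad
(\sqrt{n_\delta}-\sqrt n)^2\lesssim\bar\nu(x)+\bar\nu(x)^2 .
\label{dom}
\end{equation}
Both bounds are integrable, because after angular integration
\begin{equation}
\frac{d^3k}{(2\pi)^3}=\frac3{2\pi^2}\,\epsilon^{-9/4}(\Lambda H^3)^{1/4}
(2\rho)^{3/4}x^{1/8}dx .
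\label{measure}
\end{equation}
As $t_0\to0$ we have $\nu(X_0)\to0$, so $n_\delta\to n$ in $L^1$ by dominated
convergence.

It remains to show that the real cloud behaves as a collection of such modes.
We use two methods, which meet near the time $t_*=\epsilon^{-1/2}$ when $b$
has fallen to the expansion rate. The first is an adiabatic estimate, which
shows that excitations created well before $t_*$ are negligible. The second
shows that the later evolution is local. We write $\|Y\|$ for the operator
norm and $\|Y\|_p=({\rm tr}|Y|^p)^{1/p}$.

Both methods need some properties of the instantaneous ground state. The
kinetic part of $A/b$ is comparable to $-h_t^2\nabla^2$, where
$h_t=\epsilon(1+t)^{1/2}$ is the comoving healing length. By the
Cwikel-Lieb-Rozenblum bound \cite{RS}, the number of negative eigenvalues of
$-\nabla^2+U$ in three dimensions is at most a constant times
$\int_{U<0}|U|^{3/2}$. By the Feynman-Kac formula, a nonnegative potential
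only decreases the resolvent kernel. If $a_j$ are the eigenvalues of $A$,
these two facts give, for $u>0$,
\begin{equation}
\#\{a_j<ub\}\lesssim h_t^{-3}u^{3/2}(1+u)^{3/2},\qquad
\|(A+ub)^{-1}B\|_2\lesssim u^{-1/4}h_t^{-3/2}.
\label{count}
\end{equation}
The positive solution of $ZAZ=D$ is given by
\begin{equation}
Z^{-1}=A^{1/2}(A^{1/2}DA^{1/2})^{-1/2}A^{1/2}
=\frac2\pi\int_0^\infty(D+u^2A^{-1})^{-1}du .
\label{Z}
\end{equation}
Since $A\le D\le A+2b$, the integral shows that $1\le Z\le(1+2b/A)^{1/2}$.
Take any real $P$ with $PP^T=Z^{-1}$. The substitution $q=Pq'$, $p=ZPp'$ turns
the Hamiltonian into $\frac12(q'\Omega q'+p'\Omega p')$, where
$\Omega=P^TDP=(ZP)^TA(ZP)$. Its eigenvalues satisfy $\Omega_j\ge a_j$, because
$\Omega^2$ is similar to $A^{1/2}DA^{1/2}\ge A^2$. The operator $V=(Z-1)P$
obeys
\begin{equation}
AV+V\Omega=2BP,\qquad \|V\|_4\lesssim h_t^{-3/4}.
\label{V}
\end{equation}
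The first relation follows from $AZP=P\Omega$ and $DP=ZP\Omega$. The second
follows from Eq.~(\ref{count}), since the bounds on $Z$ give
$\|V\|_4^4\lesssim\sum_j\min[b/a_j,(b/a_j)^4]$.

For the adiabatic estimate, let $t\le t_*$, $\gamma=1/(1+t)$, and
$\Delta=[(1+t)/\epsilon]^{3/4}$. Let ${\cal M}(t,t')$ propagate $(q',p')$, and
let $\Sigma$ be their covariance matrix, normalized to 1 in the ground state.
We shall prove that
\begin{equation}
\|{\cal M}(t,t')\|\lesssim\left(\frac{1+t}{1+t'}\right)^{1/4},\qquad
\|\Sigma(t)-1\|_2\lesssim\Delta .
\label{adia}
\end{equation}
The algebra may be done in a finite oscillator basis. Truncation only raises
the $a_j$, so the constants are independent of the basis size, and both bounds
survive the strong limit in which the truncation is removed.

We use the freedom to rotate $P$ to make $K=-P^{-1}\dot P$ symmetric. Then
$\dot q'=\Omega p'+Kq'$ and $\dot p'=-\Omega q'-Kp'$. Put
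$A_r=(ZP)^TA^{(r)}ZP$ and $D_r=P^TD^{(r)}P$, where $(r)$ denotes the $r$th
time derivative. Differentiating the two expressions for $\Omega$ gives
$\dot\Omega=A_1+\{K,\Omega\}=D_1-\{K,\Omega\}$. Define
$Y_0=\frac12\Omega^{-1/2}(D_1+A_1)\Omega^{-1/2}$ and, for $r=1,2$,
$Y_r=\frac12\Omega^{-1/2}(D_r-A_r)\Omega^{-1/2}$. With one more
differentiation we find
\begin{eqnarray}
&&\dot\Omega=\Omega^{1/2}Y_0\Omega^{1/2},\qquad
\{\Omega,K\}=\Omega^{1/2}Y_1\Omega^{1/2},\nonumber\\
&&\{\Omega,\dot K\}=\Omega^{1/2}Y_2\Omega^{1/2}-2\{\dot\Omega,K\}.
\label{K}
\end{eqnarray}
Every term of $A$ and $D$ is nonnegative. By Eq.~(\ref{late}), its coefficient
has logarithmic derivative $-2\gamma$ or $-3\gamma$, up to $O(\gamma^2)$, and
relative second derivative $O(\gamma^2)$. Hence $\|Y_0\|\lesssim\gamma$,
$\|Y_1\|\le\gamma/2+O(\gamma^2)$, and $\|Y_2\|\lesssim\gamma^2$. The formula
$K=\int_0^\infty e^{-u\Omega}\Omega^{1/2}Y_1\Omega^{1/2}e^{-u\Omega}du$ then
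gives $\|K\|\le\gamma/4+O(\gamma^2)$. Since
$\|{\cal M}\|\le\exp\int\|K\|dt$, the first bound in Eq.~(\ref{adia}) follows.

For the second bound we must control the high modes. For $r=1,2$,
\[
D_r-A_r=2P^TB^{(r)}P-P^TA^{(r)}V-V^TA^{(r)}ZP .
\]
The operators $A^{1/2}P\Omega^{-1/2}$, $A^{1/2}ZP\Omega^{-1/2}$, and
$B^{1/2}P\Omega^{-1/2}$ have norm at most 1, and $\|B^{1/2}P\|\le b^{1/2}$.
Equation (\ref{V}) gives $V=2\int_0^\infty e^{-uA}BPe^{-u\Omega}du$, so
$\|A^{1/2}V\Omega^{1/2}\|\le b$ by the Cauchy-Schwarz inequality. Thus
$A^{1/2}V\Omega^{-1/2}(1+\Omega/b)$ and
$B^{1/2}P\Omega^{-1/2}(1+\Omega/b)^{1/2}$ are uniformly bounded, and
\[
\|Y_r\|_4\lesssim\gamma^r\|(1+\Omega/b)^{-1}\|_4\lesssim\gamma^rh_t^{-3/4}.
\]
In the eigenbasis $e_k$ of $\Omega$, set
$[Y]^2=\sum_k\|Ye_k\|^2/(\gamma+\Omega_k)^2$. For $\Omega_k\le b$ we use
$\|Y_r\|\lesssim\gamma^r$. For $\Omega_k>b$ we use the Cauchy-Schwarz
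inequality and $\sum_k\|Y_re_k\|^4\le\|Y_r\|_4^4$. With Eq.~(\ref{count}) and
$\gamma/b\lesssim1$ this yields
\begin{equation}
[Y_r]^2\lesssim\gamma^{2r-2}h_t^{-3}
\left\{(\gamma/b)^{3/2}+(\gamma/b)^2\right\}\lesssim\gamma^{2r-2}\Delta^2 .
\label{Y}
\end{equation}

We now integrate by parts with a regularized energy denominator, as in gapless
adiabatic theorems \cite{AE}. Let
$({\cal R}Y)_{jk}=Y_{jk}/(\gamma+i\Omega_j+i\Omega_k)$, so that
$\|{\cal R}Y\|_2=\|{\cal R}Y^T\|_2\lesssim[Y]$, and put $\Phi=2{\cal R}K$. By
Eq.~(\ref{K}), the entries of $K$ and of
$\tilde K=\Omega^{1/2}K\Omega^{-1/2}$ are bounded in modulus by those of
$Y_1$. In particular $\|\Phi\|_2\lesssim\Delta$. The derivative is
\[
\dot\Phi={\cal R}\left(2\dot K-\dot\gamma\Phi-i\{\dot\Omega,\Phi\}\right).
\]
Equation (\ref{K}) bounds $|\dot K_{jk}|$ by
$|(Y_2)_{jk}|+|(Y_0\tilde K)_{jk}|+|(Y_0\tilde K)_{kj}|$, so
$\|{\cal R}\dot K\|_2\lesssim[Y_2]+\gamma[Y_1]$. The second term has norm at
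most $\gamma\|\Phi\|_2$. In the third we use
$\Omega_j^{1/2}/|\gamma+i\Omega_j+i\Omega_k|\lesssim(\gamma+\Omega_k)^{-1/2}$
once for each factor $\Omega^{1/2}$ in $\dot\Omega$, which gives
$\|{\cal R}(\dot\Omega\Phi)\|_2\lesssim\|Y_0\|[Y_1]$. Therefore
$\|\dot\Phi\|_2\lesssim\gamma\Delta$. Finally, define
\[
{\cal F}=\left(\begin{array}{cc}{\rm Re}\,\Phi&{\rm Im}\,\Phi\\
{\rm Im}\,\Phi&-{\rm Re}\,\Phi\end{array}\right),\qquad
{\cal K}=\left(\begin{array}{cc}K&0\\0&-K\end{array}\right),\qquad
{\cal L}=\left(\begin{array}{cc}K&\Omega\\-\Omega&-K\end{array}\right).
\]
Since $\dot\Sigma={\cal L}\Sigma+\Sigma{\cal L}^T$, the remainder
$E=\Sigma-1-{\cal F}$ satisfies
\[
\dot E={\cal L}E+E{\cal L}^T+\gamma{\cal F}+\{{\cal K},{\cal F}\}-\dot{\cal F},
\qquad E(0)=-{\cal F}(0).
\]
The source at time $t'$ has norm $\lesssim\gamma(t')\Delta(t')$, and it is
amplified by at most $\|{\cal M}(t,t')\|^2$. The exponent $3/4$ of $\Delta$
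exceeds the amplification exponent $1/2$, so the time integral is
$\lesssim\Delta(t)$. This proves Eq.~(\ref{adia}).

This estimate lets us discard the early history. For arbitrary $t$, set
$t_m=\min(t,t_*)$ and $h=h_{t_m}$. Choose $t_0\le t_m$ and put
$\delta=(1+t_0)/t_*$. Let $S$ be the propagator of Eq.~(\ref{bog}), and from
now on take $P=Z^{-1/2}$. The state at time $t$ is obtained by applying
\[
S(t,t_m)\,{\cal U}\,{\cal M}(t_m,t_0)\,\Sigma(t_0)^{1/2},\qquad
{\cal U}={\rm diag}(Z^{-1/2},Z^{1/2})\big|_{t_m},
\]
to vacuum variables. Writing this map as
$\hat w=\alpha\hat c+\beta\hat c^\dagger$, we have
$g'={\rm tr}(O\beta\beta^\dagger)$, where
$(Of)({\bf y})=e^{i{\bf Q}\cdot({\bf y}+{\bf l}/2)}f({\bf y}+{\bf l})$.
Replacing $\Sigma(t_0)$ by 1 restarts the gas in its ground state at $t_0$,
and changes $\beta$ into an operator $\beta_\delta$. The quantity
$|\sqrt u-1|$ is at most $|u-1|$ and at most $|u-1|^{1/2}$. Hence, by
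Eq.~(\ref{adia}), ${\cal E}={\cal M}(\Sigma^{1/2}-1)$ obeys
$\|{\cal E}\|_2\lesssim\delta^{1/2}h^{-3/2}$ and
$\|{\cal E}\|_4\lesssim\delta^{1/8}h^{-3/4}$. Also
$\|S(t,t_m)\|\le\exp\int_{t_*}^\infty b\,dt\lesssim1$ and
$\|{\cal U}-1\|_4\lesssim\|V\|_4$. H\"older's inequality now gives
\begin{equation}
\|\beta-\beta_\delta\|_2\lesssim\|{\cal E}\|_2+\|V\|_4\|{\cal E}\|_4
\lesssim\delta^{1/8}h^{-3/2},
\label{restart}
\end{equation}
with a constant independent of $\delta$.

We turn to the second method. To prove uniformity it suffices to show that
every sequence $\epsilon\to0$, with arbitrary $t,{\bf Q},{\bf l}$, has a
subsequence on which Eq.~(\ref{main}) holds. We may therefore assume that
$t/t_*$ has a limit in $[0,\infty]$ and that all bounded coefficients
converge. If $t/t_*\to0$, we take $t_0=t$, so that $\delta\to0$. Otherwise we
fix a small $\delta$ and use the time $s=-t_*/t$, which then runs over a
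bounded interval. In this variable Eq.~(\ref{bog}) becomes
$i\partial_s\hat w=(A_0+W)\hat w+B_0\hat w^\dagger$, where
\[
A_0=-\frac{\epsilon^{3/2}}4\sum_j\frac{t^2}{\sigma_j^2}\partial_j^2,\qquad
W=\frac{|s|t^3}\Lambda|1-y^2|,\qquad B_0=\frac{|s|t^3}\Lambda\rho .
\]
Here $\epsilon^{3/2}$ is comparable to $h^2$. By Eq.~(\ref{late}), the factors
$t/\sigma_j$ converge uniformly and have bounded $s$ derivatives. If
$\alpha_S,\beta_S$ are the Bogoliubov coefficients of $S(t,t_0)$, then in both
cases
\begin{equation}
\beta_\delta=\textstyle\frac12\alpha_S(Z^{-1/2}-Z^{1/2})
+\frac12\beta_S(Z^{-1/2}+Z^{1/2}),\qquad Z=Z(t_0).
\label{betad}
\end{equation}
Constants may now depend on the fixed $\delta$. By Eq.~(\ref{V}), replacing
$Z^{1/2}$ by $\min(Z,\zeta)^{1/2}$ changes $\beta_\delta$ by
$O(\zeta^{-1/2}h^{-3/2})$ in $\|\cdot\|_2$. We make this replacement, so that
all operators in Eq.~(\ref{betad}) are uniformly bounded.

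Say that such an operator $Y$ has a {\it symbol} if, for each fixed vector
$\kappa=h{\bf k}\neq0$, the operator
$e^{-i{\bf k}\cdot{\bf y}}Ye^{i{\bf k}\cdot{\bf y}}$ converges strongly to
multiplication by a function of ${\bf y}$. Symbols add and multiply. On smooth
functions of compact support, the conjugated $A/b$ converges to its classical
value. By strong resolvent convergence, every bounded continuous function of
$A/b$ therefore has its classical symbol. In units $b=1$, the integrand of
Eq.~(\ref{Z}) is $G^{1/2}(1+2G^{1/2}BG^{1/2})^{-1}G^{1/2}$ with
$G=A/(A^2+u^2)$, so it has its classical symbol too. The parts $u<u_0$ and
$u>u_1$ of the integral are positive operators bounded by $\arctan(u_0/A)$ and
$\arctan(A/u_1)$, whose symbols tend to zero as $u_0\to0$ and $u_1\to\infty$.
Hence $Z^{-1}$ has the symbol $1/z$, and its continuous functions have the
corresponding symbols.

For $S$, take the single-mode solution at each ${\bf y}$ and multiply it by
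$f({\bf y})e^{i{\bf k}\cdot{\bf y}}$, with $f$ smooth and compactly supported
away from $y=1$. The result solves the exact equation up to $O(h)$. Such $f$
are dense, so by Duhamel's formula the symbol of $S$ is the single-mode
propagator. The same holds for $S^{-1}$, and hence for the adjoint of $S$,
because $S$ is symplectic. Thus $\beta_\delta\beta_\delta^\dagger$ has the
symbol $n_\delta$, evaluated with the cutoff $\zeta$.

To pass from symbols to traces we must exclude weight at large $y$ or
$\kappa$. Call $Y$ {\it tight} if $h^{3/2}\|Y\|_2$ is bounded and
\[
\lim_{M\to\infty}\limsup_{\epsilon\to0}\,
h^{3/2}\left(\|1_{y>M}Y\|_2+\|1_{h|k|>M}Y\|_2\right)=0 ,
\]
where the projectors act in position and momentum space. Tightness survives
right multiplication by bounded operators. It also survives left
multiplication by operators bounded both in $L^2$ and in the norm
$\|f\|+\|yf\|+\|h\nabla f\|$, as one sees by splitting $Y$ with smooth
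cutoffs. Bounded Lipschitz functions are of this kind. So are $S$ and the
unitary propagator of $A_0+W$, because commuting ${\bf y}$ and $h\nabla$ with
their generators produces only terms controlled by that norm.

The operator $V=Z^{1/2}-Z^{-1/2}$ is tight. Indeed, taking matrix elements of
Eq.~(\ref{V}) between eigenvectors of $A$ and $\Omega$ gives
$\|1_{A>ub}V\|_2\le4\|(A+ub)^{-1}B\|_2\lesssim u^{-1/4}h^{-3/2}$. The rest
satisfies
$\|1_{A\le ub}V\|_2^2\le\sum_{a_j\le ub}(2b/a_j)^{1/2}=O(h^{-3})$, and $y$ and
$h\nabla$ are bounded on its range.

To see that $\beta_S$ is tight, define $\Xi$ by $\Xi+i\{A_0,\Xi\}=-iB_0$. In
momentum space the kernels of $\Xi$ and $\partial_s\Xi$ are bounded by a
constant times $|\hat\rho({\bf k}-{\bf k}')|/(1+h^2k^2)$. Multiplication by a
polynomial in ${\bf y}$, on either side, differentiates these kernels. It
gives the same bound with derivatives of $\hat\rho$, all of which are square
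integrable. So all these operators are tight, and so is $\{W,\Xi\}$. With a
bar denoting complex conjugation, $\Xi_1=\beta_S-\Xi\bar\alpha_S$ obeys
\[
\partial_s\Xi_1=-i(A_0+W)\Xi_1
+(\Xi-\partial_s\Xi-i\{W,\Xi\})\bar\alpha_S-i\,\Xi B_0\beta_S .
\]
The initial value and the sources are tight, uniformly in $s$. Duhamel's
formula shows that $\beta_S$, and therefore $\beta_\delta$, is tight.

We may thus insert $\chi1_{h|k|\le M}\chi$, with $\chi=1_{y\le M}$, to the
right of $\beta_\delta^\dagger$ in the trace. Evaluating the trace with plane
waves and using dominated convergence, we obtain
\[
h^3{\rm tr}(O\beta_\delta\beta_\delta^\dagger)\simeq
\int_{|\kappa|\le M}\frac{d^3\kappa}{(2\pi)^3}
\left\langle\chi e^{i{\bf k}\cdot{\bf y}},\,
O\,n_\delta\chi e^{i{\bf k}\cdot{\bf y}}\right\rangle .
\]
The error vanishes as $\epsilon\to0$ and then $M\to\infty$, uniformly over
$\|O\|\le1$. For our $O$, the right side is the Fourier integral of $n_\delta$
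with an extra factor
$e^{-i{\bf Q}\cdot{\bf l}/2}\chi({\bf y})\chi({\bf y}-{\bf l})$. If ${\bf Q}$
and ${\bf l}/h$ stay bounded, this factor tends to $\chi$. If either diverges,
the integral tends to zero with or without the factor, by the Riemann-Lebesgue
lemma. We now let $M\to\infty$, $\zeta\to\infty$, and $\delta\to0$, and use
Eq.~(\ref{restart}). Equations (\ref{dom}) and (\ref{measure}) allow us to
replace $n_\delta$ by $n$. This includes the case $t/t_*\to0$, where
$n_\delta=n_B$ and $\epsilon^{-9/4}=o(h^{-3})$. We obtain Eq.~(\ref{main})
with error $o(h^{-3})$. The case ${\bf Q}={\bf l}=0$ shows that $N'$ is of
order $h^{-3}$, which completes the proof.

Equation (\ref{main}) has two simple limits. For $t\ll t_*$, integration of
$n_B$ gives
\begin{equation}
N'\simeq\frac{\sqrt2}{12}\,\Lambda^{-1/2}
\left(\frac\mu{\hbar\bar\omega}\right)^3 ,
\end{equation}
which at $t=0$ is the known depletion of the trapped gas \cite{RMP}. The
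expanding condensate reabsorbs noncondensed atoms, but this stops near $t_*$.
For $t\gg t_*$ we have $n\to\nu(x)$ and $\Lambda H^3\to c_1c_2c_3$. Let
$I=\int_0^\infty u^{7/8}e^{-u^3/12}du=\frac13\,12^{5/8}\Gamma(\frac58)$. An
integration by parts gives
$\int_0^\infty u^{-17/8}(e^{-u^3/12}-1)du=-\frac29I$, so Eq.~(\ref{nu}) yields
\[
\int_0^\infty x^{1/8}\nu(x)\,dx=\frac I{2\sqrt\pi}
\left[\textstyle\frac14\Gamma(\frac58)-\frac29\Gamma(\frac{13}8)\right]
=\frac{12^{5/8}\,\Gamma(\frac58)^2}{54\sqrt\pi}.
\]
Combining this with Eq.~(\ref{measure}) and
$\int\rho^{3/4}d^3y=\pi^{3/2}\Gamma(\frac74)/\Gamma(\frac{13}4)$, we find the
number of atoms that remain incoherent:
\begin{equation}
N'_\infty\simeq
\frac{3^{5/8}\,\Gamma(\frac58)^2\,\Gamma(\frac74)}{9\pi\,\Gamma(\frac{13}4)}\,
(c_1c_2c_3)^{1/4}\left(\frac\mu{\hbar\bar\omega}\right)^{9/4}.
\label{law}
\end{equation}
The prefactor is $0.0521$. Since $\sum_jc_j^2=2$, the product $c_1c_2c_3$ is
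at most $(2/3)^{3/2}$, a value attained by a spherical trap. To leading order,
therefore, $N'_\infty\le0.0448\,\epsilon^{-9/4}$ for every trap, and at most a
fraction $0.38\,\epsilon^{3/4}$ of the initial depletion survives. Taking
$O=1_{y>1}$ in the proof shows that only $o(N')$ atoms lie outside the cloud.
At small $k$, $\nu\propto k^{-4/3}$, in agreement with the phase spectrum of
Ref.~\cite{UXS}. For $k\gg\epsilon^{-3/4}$ it falls as $k^{-8}$.

These results separate two causes of lost contrast. For identical pulses,
fixed ${\bf d}$, and $t\to\infty$, we have ${\bf l}\to0$ and
$Q_j\to2c_jd_j/\epsilon\bar R$. The Fourier transforms of $\rho$ and
$\rho^{3/4}$ then give
\begin{equation}
g=(1-f){\cal J}_{5/2}(Q)+f{\cal J}_{9/4}(Q)+o(f),\qquad f=N'_\infty/N,
\end{equation}
where ${\cal J}_r(Q)=\Gamma(r+1)(2/Q)^rJ_r(Q)$. The decay over
$d\sim\epsilon\bar R$ is the phase effect of Ref.~\cite{source}. Choosing
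$\delta{\bf k}$ so that ${\bf Q}=0$ removes it, and $g_0$ then decays only
over the size of the cloud. The fluctuations add a narrow peak of height $f$
and width $l\sim\epsilon^{3/4}$. This part of the output does not interfere
over larger distances, and it is smaller after expansion than in the trap.

For the sodium condensate of $1.5\times10^6$ atoms in Ref.~\cite{source},
$\mu/\hbar\bar\omega\approx22$ and $t_*$ corresponds to about 40 ms. The
leading-order formulas give $N'\approx1.3\times10^3$ in the trap and at most
about 50 after expansion. The NIST data cannot resolve so small an effect,
which is also smaller than the corrections to $g_0$ from the shape of the
condensate edge.

The proof starts from Eq.~(\ref{bog}). The Bogoliubov approximation, zero
temperature, and the TDTF background are assumptions that we have not derived
from the many-body problem. The TDTF background omits the quantum pressure of
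the condensate. In the bulk this is smaller than the kinetic energy of the
dominant modes by a factor of order $h^2$, but it matters at the surface and
for the lowest modes. We also give no rate of convergence, and we hold the
frequency ratios fixed. Our result therefore does not contradict the escape of
atoms found in simulations of strongly elongated traps \cite{Ross}.

In conclusion, we have extended the TDTF correlation function of an atom laser
to include quantum fluctuations, in a closed form valid for all expansion
times and any harmonic trap. Although release shortens the coherence length
seen with identical pulses, it increases the fraction of atoms in a single
mode. The increase stops at a time of order
$(\mu/\hbar\bar\omega)^{1/2}/\bar\omega$ and leaves the incoherent population
given by Eq.~(\ref{law}).

\end{document}
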